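\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\H{{\cal H}}
\def\P{{\cal P}}
\def\g{{\mathfrak g}}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\Ad{{\rm Ad}}
\def\setminus{\smallsetminus}

\begin{document}
\title{\bf Noether currents from the split property\\ and Haag duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantum Noether theorem with pointlike currents for local nets of von Neumann algebras in $d\geq3$ spacetime dimensions. We assume additivity, Haag duality for regions of arbitrary shape, Bostelmann's phase space condition, and a relative form of the split property with polynomial energy bounds. The theory then has a conserved covariant stress-energy tensor, and every continuous symmetry for which the bounds hold is generated by a conserved Wightman current. Neither a Lagrangian nor scale invariance is used. Apart from its energy bounds, the relative split property follows from the usual one, duality, and local covariance on flat spacetimes. The main tool is a periodic circuit of local operations that prepares a state everywhere and whose depth depends only on $d$.
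\end{abstract}

\section{Introduction}

The split property asks for a type I factor between the algebra of a bounded region and that of a slightly larger one. Among its consequences is a weak form of Noether's theorem \cite{DL,BDL}: on any bounded region, the generator of a symmetry acts like an operator localized in a neighbourhood of that region. These local generators resemble integrals of a charge density. The programme set out in \cite{DL} was to recover the conserved current from them by shrinking the region to a point.

This second step, the \emph{strong} Noether theorem, has remained open. The action of a local generator in the collar between the two regions is not under control, so the generators of adjacent regions do not add up. Currents have been reconstructed for chiral models \cite{Ca} and for free scalar fields \cite{MT}, where they are known beforehand. The general question has been raised again in the conformal bootstrap \cite[Conjecture 1]{Be} and by Harlow and Ooguri \cite{HO}.

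The split property alone cannot suffice. Longo, Morinelli, Preta and Rehren \cite{LMPR} proved it for the free massless fields of every finite helicity, and those of helicity greater than one have no stress-energy tensor \cite{WW}. Benedetti, Casini and Mag\'an \cite{BCM} traced this to the failure of Haag duality for regions such as solid tori. They showed that a symmetry which moves the resulting classes of non-local operators has no current, and proposed that this is the only obstruction. A theory with no violation of duality, a \emph{complete} theory, should then have all its Noether currents. To our knowledge, no model-independent sufficient condition for the existence of currents has been proved for local nets in more than two dimensions.

We give such a condition. Theorem \ref{t:main} states that the continuous symmetries of a complete net are generated by conserved, Lorentz covariant Wightman currents, under two further hypotheses. The first is the microscopic phase space condition of \cite{Bo}, which provides pointlike fields in the first place. The second is a relative split property: two regions that meet only inside a ball can be made to commute by an operation in that ball, at a polynomially bounded cost in energy and charge.

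The existence of these operations is a consequence of familiar axioms (Theorem \ref{t:rel}). \emph{The bound on their cost is an additional assumption}, which we do not derive from those axioms. For the stress-energy tensor it involves the energy alone. We verify all the hypotheses in that case for the massive free field in the Appendix.

The argument runs as follows. By duality, a state that has been prepared in one region can be extended across a further ball without spoiling the part already prepared. Finitely many periodic layers of such operations therefore prepare a state everywhere. Passing a charge $Q$ through this circuit and recording its change at each gate writes $Q$ as an exact sum of translates of one local density. The collars cause no error in this sum. Applying the same procedure to the time derivative of the density gives the spatial current. Finally we let the mesh of the circuit go to zero. The currents so obtained need not converge, but they solve, with vanishing error, a linear system on a fixed finite-dimensional space of fields. That system then has an exact solution.

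The link between the split property and local preparation is due to Werner \cite{We}. The change of a charge under one local operation is a variant of the local generator of \cite{MT}. Our use of the circuit is a continuum counterpart of the contracting homotopy in the lattice Noether theorem of Kapustin and Sopenko \cite{KS}, where a tensor product over sites is given from the start.

\section{Preliminaries}

\subsection{Complete nets}

Let $d=n+1\geq3$. We consider a local, Poincar\'e covariant net $O\mapsto\A(O)$ of von Neumann algebras on double cones. It acts on a separable Hilbert space $\H$ with positive Hamiltonian $H$ and a unique, cyclic vacuum $\Omega$.

For an open ball $B$ in the time-zero plane $\RR^n$, $\A(B)$ is the algebra of the double cone with base $B$. The ball of radius $r$ about the origin is $B(r)$. For an open set $X\subset\RR^n$, $\A(X)$ is generated by the $\A(B)$ with $B\subset X$. We write $X\Subset Y$ if $\ol X$ is a compact subset of $Y$. The net has the {\bf split property} if there is a type I factor between $\A(B)$ and $\A(\widetilde B)$ whenever $B\Subset\widetilde B$.

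\begin{definition}
The net is {\bf complete} if the following hold for open subsets of $\RR^n$.
\begin{itemize}\itemsep0mm
\item[(A)] {\it Additivity}: $\A(\bigcup_iX_i)=\bigvee_i\A(X_i)$.
\item[(D)] {\it Duality}: if $X\cup S=\RR^n$ and $X$ is bounded, then $\A(X)'\subset\A(S)$.
\end{itemize}
\end{definition}

Condition (D) follows from Haag duality for finite unions of balls. Taking commutants shows that it also holds when $S$ is the bounded set. The case $X=\varnothing$ gives $\A(\RR^n)=\B(\H)$.

\subsection{Symmetries and forms}

Let $G$ be a connected Lie group that contains the spacetime translations. We assume that their representation extends to a unitary representation $U$ of $G$ which fixes $\Omega$ and is normalized by the Lorentz group. Write $\alpha_g=\Ad\,U(g)$, and let $Q_\xi$ be the self-adjoint generator of $\xi\in\g$. Each one-parameter subgroup is to act on the net, for small parameters, by a conformal flow. For internal symmetries this flow is trivial. The smallest choice is $G=\RR^d$. One may add internal symmetries, Lorentz transformations, dilations or the whole conformal group.

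For every $\xi$ and $p$ there is then $c>0$ such that
\begin{equation}\label{e:flow}
\alpha_{\exp t\xi}\,\A(B(p\eps))\subset\A(B((p+1)\eps)),\qquad |t|\leq c\eps,\quad 0<\eps\leq1 .
\end{equation}

Put $N=1+\sum_jQ_{\xi_j}^2$ for a basis $(\xi_j)$ of $\g$, and $\|\psi\|_k=\|N^k\psi\|$. The smooth vectors of $U$ form the space $\D=\bigcap_kD(N^k)$. One has $\|Q_\xi\psi\|_k\leq C\|\psi\|_{k+1}$, and $U(g)$ is bounded in each norm, locally uniformly in $g$ \cite{Ne}. A local operator $a$ is {\bf smooth} if $g\mapsto\alpha_g(a)$ is smooth in norm. Such operators are weakly dense in the local algebras and map $\D$ continuously into itself.

Let $\F$ be the space of sesquilinear forms $q$ on $\D$ for which some norm
\[
\|q\|_{-k}=\|N^{-k}qN^{-k}\|
\]
is finite. A \emph{limit} in $\F$ always means a limit in one of these norms. Every form is a limit of bounded operators, as one sees by cutting off with spectral projections of $N$. The commutator $[q,a]$ is defined for smooth $a$.

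A form is {\bf localized in} $X$ if it is a limit of operators in $\A(X)$. It is {\bf localized outside} a ball $W$ if it is a limit of operators in $\A(W)'$. In the latter case it commutes with the smooth elements of $\A(W)$. Its time derivative is a limit of difference quotients, and so is localized outside every ball $W_0\Subset W$.

To treat all charges at once, we use linear maps $q:\g\to\F$ with the action
\[
(\beta_gq)(\xi)=\alpha_g\big(q(\Ad(g^{-1})\xi)\big)
\]
of translations and Lorentz transformations. The generators of $x\mapsto\beta_x$ are denoted by $\partial_\mu$. The map $Q:\xi\mapsto Q_\xi$ is $\beta$-invariant. Statements about the localization of such a map refer to each of its values.

\subsection{Pointlike fields}

Following Fredenhagen and Hertel \cite{FH}, a {\bf pointlike field} is a form $\phi$ on $\bigcap_kD(H^k)$ with the following property: for some $\ell$, the operator $R^\ell\phi R^\ell$ is bounded and lies in the weak closure of $R^\ell\A(B(r))R^\ell$ for every $r>0$. Here $R=(1+H)^{-1}$. Its translates define a local Wightman field whose smeared closures are affiliated with the net. The field is determined by its restriction to $\D$, which belongs to $\F$. Derivatives of pointlike fields are pointlike fields.

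We use the {\bf microscopic phase space condition} through the following consequence, proved in \cite[Sects.\ III and IV]{Bo}. For every $\gamma\geq0$ there are $\ell$, $C$ and a finite-dimensional space $\P_\gamma$ of pointlike fields, invariant under adjoints and Lorentz transformations, such that for small $r$
\begin{equation}\label{e:phase}
\inf_{\phi\in\P_\gamma}\|R^\ell(a-\phi)R^\ell\|\leq Cr^\gamma\|a\|,\qquad a\in\A(B(r)).
\end{equation}

\section{The relative split property}

An {\bf operation in} a ball $B$ is a map on $\B(\H)$ of the form
\[
\Phi(z)=\sum\nolimits_jv_j^*zv_j,\qquad v_j\in\A(B),\quad\sum\nolimits_jv_j^*v_j=1 .
\]
Equivalently, $\Phi(z)=V^*(z\otimes1)V$ with the isometry $V=(v_j):\H\to\H\otimes\ell^2$. It is normal and is a bimodule map over $\A(B)'$. Operations in disjoint balls commute.

\begin{definition}\label{d:rel}
The net has the {\bf relative split property} if, for all open sets $S$, $Z$ with $Z$ bounded and every ball $B\supset\ol S\cap\ol Z$, there is an operation $\Phi$ in $B$ with
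\[
\Phi(\A(S))\subset\A(Z)'.
\]
\end{definition}

For $S=\RR^n$ this is the preparation of a state in $Z$ by an operation in $B$. The split property provides it, through a conditional expectation onto the commutant of an intermediate type I factor. The new feature is that $S$ and $Z$ may both extend far beyond $B$, like two roads that cross there.

\subsection{Local covariance on flat spaces}

We show that one road can be led over the other if the theory makes sense on flat manifolds other than $\RR^n$.

\begin{definition}
The net is {\bf locally covariant on flat spaces} if the following data exist for every oriented flat Riemannian $n$-manifold $\Sigma$. There is a separable Hilbert space $\H_\Sigma$. For every bounded open $X\subset\RR^n$ and every orientation preserving isometric embedding $\iota$ of a neighbourhood of $\ol X$ into $\Sigma$, there is a faithful normal unital representation $\pi_\iota$ of $\A(X)$ on $\H_\Sigma$. These representations are compatible with restriction of $X$ and $\iota$. Two of them have commuting ranges if the sets $\iota(\ol X)$ are disjoint.
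\end{definition}

This is what local covariance \cite{BFV} and local quasi-equivalence give when applied to the domain of dependence of $\{0\}\times\Sigma$ in $\RR\times\Sigma$. For the Klein-Gordon field see \cite{Ve}. No curved metric is involved.

\begin{theorem}\label{t:rel}
A complete net that has the split property and is locally covariant on flat spaces has the relative split property.
\end{theorem}

\begin{proof}
Choose balls $B_0\Subset B_1\Subset B$ with $\ol S\cap\ol Z\subset B_0$. Choose a bounded open set $X$ that is disjoint from $S$ and contains $\ol Z\setminus B_0$. Since $\A(S)\subset\A(X)'$, it suffices to find an operation in $B$ that maps $\A(X)'$ into $\A(Z)'$.

Take balls $R_1\Subset R_2\Subset R_3$ with $B\cup X\cup Z\Subset R_1$. The compact sets $\ol{R_2}\setminus X$ and $\ol Z\setminus B_0$ are disjoint. Hence the first has an open neighbourhood $S_1\Subset R_3$ with $\ol{S_1}\cap\ol Z\subset B_0$. Put
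\[
Y=R_3\setminus\ol{B_1},\qquad U_1=S_1\cup Y,\qquad U_2=Z\cup Y .
\]
Then $\ol{U_1}\cap\ol{U_2}$ is the disjoint union of $\ol Y$ and $\ol{S_1}\cap\ol Z$. The intersection of small neighbourhoods of $\ol{U_1}$ and $\ol{U_2}$ therefore falls into two disjoint open parts. Glue the two neighbourhoods along the part containing $\ol Y$ only. That part is closed in the intersection, so the result is a Hausdorff flat manifold $\Sigma$. In $\Sigma$, the copy of $\ol{S_1}$ in the first sheet is disjoint from the copy of $\ol Z$ in the second.

We obtain faithful normal representations $\pi_i$ of $\A(U_i)$ on $\H_\Sigma\otimes\ell^2$, of infinite multiplicity. They agree on $\A(Y)$, and $\pi_1(\A(S_1))$ commutes with $\pi_2(\A(Z))$. A normal representation on a separable space is contained in the countable multiple of any faithful one. So there are isometries $W_2:\H\to\H_\Sigma\otimes\ell^2$ and $W_1:\H_\Sigma\otimes\ell^2\to\H\otimes\ell^2$ with
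\[
W_2a=\pi_2(a)W_2\quad(a\in\A(U_2)),\qquad W_1\pi_1(a)=(a\otimes1)W_1\quad(a\in\A(U_1)).
\]
The components $v_j$ of $V=W_1W_2$ commute with $\A(Y)$, and
\begin{equation}\label{e:bridge}
V^*(z\otimes1)V=W_2^*\pi_1(z)W_2\in\A(Z)',\qquad z\in\A(S_1).
\end{equation}

It remains to localize $V$ in $B$. Let $\A(R_1)\subset F\subset\A(R_2)$ with $F$ a type I factor, and identify $\B(\H)$ with $F\,\ol\otimes\,F'$. The sets $Y$ and $B\cup(\RR^n\setminus\ol{R_2})$ cover $\RR^n$. By (D) and (A),
\[
v_j\in\A(B)\vee\A(\RR^n\setminus\ol{R_2})\subset\A(B)\,\ol\otimes\,F' .
\]
Choose matrix units in $F'$, and let $v_{jl}\in\A(B)$ be the entries of the first column of $v_j$. They define an operation $\Phi$ in $B$. For $z\in F$ we have $\Phi(z)=E(V^*(z\otimes1)V)$, where $E:\B(\H)\to F$ takes the $(1,1)$ entry.

An element of $F\cap\A(X)'$ commutes with $\A(X\cup(\RR^n\setminus\ol{R_2}))$, so it lies in $\A(S_1)$ by (D). By \eqref{e:bridge}, and since $E$ is a bimodule map over $F\supset\A(Z)$, the operation $\Phi$ maps $F\cap\A(X)'$ into $\A(Z)'$. Finally $\A(X)'=(F\cap\A(X)')\,\ol\otimes\,F'$, and $\Phi$ is a normal bimodule map over $F'\subset\A(Z)'$. Hence $\Phi(\A(X)')\subset\A(Z)'$.
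\end{proof}

\subsection{Energy bounds}

\begin{definition}\label{d:temp}
A family of operations $(\Phi_\eps)_{0<\eps\leq1}$ is {\bf tempered} if its operators $v_{\eps,j}$ preserve $\D$ and for every $k$ there are $l$ and $C$ with
\[
\sum\nolimits_j\|v_{\eps,j}\psi\|_k^2\leq C\eps^{-l}\|\psi\|_l^2,\qquad\psi\in\D .
\]
The net has the {\bf tempered relative split property} for $G$ if, for each triple $(S,Z,B)$ in Definition \ref{d:rel}, the operations for $(\eps S,\eps Z,\eps B)$ can be chosen to form a tempered family.
\end{definition}

For $G=\RR^d$ this bounds the moments of the energy after the operation by moments of the energy before it. In a dilation covariant theory one can define $\Phi_\eps$ by scaling $\Phi_1$, and the polynomial dependence on $\eps$ is automatic.

A tempered family acts on $\F$ by $\Phi_\eps(q)(\psi,\psi')=\sum_jq(v_{\eps,j}\psi,v_{\eps,j}\psi')$, and
\begin{equation}\label{e:act}
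\|\Phi_\eps(q)\|_{-l}\leq C\eps^{-l}\|q\|_{-k}.
\end{equation}
Linear identities between operations thus extend from $\B(\H)$ to $\F$. In particular, an operation in $B$ fixes the forms localized outside $B$. It maps forms localized in $X$ to forms localized in $X\cup B$.

\section{Conserved currents at a finite scale}

In this section the net is complete and has the tempered relative split property.

\subsection{A periodic circuit}

Let $r=1/20$. Choose points $x_1,\dots,x_{c_*}\in[0,1)^n$ such that the balls $B(r)+x_c+\ZZ^n$ cover $\RR^n$, and radii $2r>r_1>\dots>r_{c_*}>r$. Put
\[
X_c=\bigcup\nolimits_{b\leq c}\big(B(r_c)+x_b+\ZZ^n\big),
\]
so that $X_0=\varnothing$ and $X_{c_*}=\RR^n$. Also put
\[
B_c=B(2r)+x_c,\qquad Z_c=X_c\cap(B(3r)+x_c),\qquad Y_c=X_{c-1}\cap(B(4r)+x_c).
\]
Since the radii decrease, $\ol{X_c}\subset X_{c-1}\cup(B_c+\ZZ^n)$. Hence $\ol{Z_c}\setminus B_c$ is a compact subset of $Y_c$. We can therefore choose an open set $S_c\supset\RR^n\setminus Y_c$ with $\ol{S_c}\cap\ol{Z_c}\subset B_c$. By (D), $\A(\eps Y_c)'\subset\A(\eps S_c)$. The relative split property now gives a tempered family of operations $\Phi_c$ in $\eps B_c$ with
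\begin{equation}\label{e:gate}
\Phi_c\big(\A(\eps Y_c)'\big)\subset\A(\eps Z_c)'.
\end{equation}
We usually omit $\eps$ from the notation.

For a \emph{site} $m\in\eps\ZZ^n$, the \emph{gate} $\Phi_{(c,m)}$ is the translate of $\Phi_c$ by $m$, and $c$ is its \emph{colour}. Order the gates first by colour and then lexicographically by site. For a finite set of sites $\Gamma$, let $\Phi_\Gamma$ be the composition of all gates with sites in $\Gamma$, the earlier gates being applied first.

Gates of one colour act in disjoint balls of diameter less than $\eps$, and they commute. Consequently, any ordered product of gates enlarges the localization region of an operator or form by at most $c_*\eps$. Gates farther away than this have no effect.

\begin{lemma}\label{l:prep}
Let $W$ be a ball. For all sufficiently large $\Gamma$ one has $\Phi_\Gamma(\B(\H))\subset\A(W)'$.
\end{lemma}

\begin{proof}
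Let $W_c$ be $W$ with its radius increased by $(c_*-c)\eps$. We show that the gates of colour $c$ take any $z\in\A(\eps X_{c-1}\cap W_{c-1})'$ into $\A(\eps X_c\cap W_c)'$. The lemma then follows by induction, starting from $X_0=\varnothing$.

The set $\eps X_c\cap W_c$ is covered by those sets $\eps Z_c+m$ that meet $W_c$, together with
\[
X=(\eps X_c\cap W_c)\setminus\bigcup\nolimits_m(\eps\ol{B_c}+m)\subset\eps X_{c-1}\cap W_{c-1}.
\]
By (A) we may treat these sets separately. The algebra $\A(X)$ commutes with $z$ and with the operators of all gates of colour $c$, hence with the image of $z$.

Suppose that $\eps Z_c+m$ meets $W_c$. Then $m\in\Gamma$ if $\Gamma$ is large, and $\eps Y_c+m\subset\eps X_{c-1}\cap W_{c-1}$. The other gates of colour $c$ act in balls disjoint from $\eps Y_c+m$. Apply them first. The result still commutes with $\A(\eps Y_c+m)$. After the gate $\Phi_{(c,m)}$ it commutes with $\A(\eps Z_c+m)$, by \eqref{e:gate}.
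\end{proof}

\begin{corollary}\label{c:scalar}
Let $y\in\F$ and let $W$ be a ball. For large $\Gamma$, the form $\Phi_\Gamma(y)$ is localized outside $W$. If $y$ is localized in a bounded set, then $\Phi_\Gamma(y)$ is a scalar for large $\Gamma$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{l:prep} and \eqref{e:act}. For the second, let $a\in\A(X)$ with $X$ bounded, and let $X^+$ be the $c_*\eps$-neighbourhood of $X$. Take $W\Supset X^+$. Then $\Phi_\Gamma(a)$ commutes with $\A(W)\vee\A(\RR^n\setminus\ol{X^+})=\B(\H)$. Now pass to limits.
\end{proof}

\subsection{Local families of forms}

The dependence on the scale is controlled by the following notion.

\begin{definition}\label{d:loc}
A family of forms $(q_\eps)_{0<\eps\leq1}$ is {\bf local} if there is $p$ such that for all $\eps,\eta\in(0,1]$ one can find
\[
a\in\A(B(p\eps))\quad\text{with}\quad\|a\|\leq p(\eps\eta)^{-p},\qquad\|q_\eps-a\|_{-p}\leq\eta .
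\]
\end{definition}

In particular, $q_\eps$ is localized in $B(p\eps)$, and $\|q_\eps\|_{-p}$ is bounded by a power of $1/\eps$.

\begin{lemma}\label{l:loc}
Let $(\Phi_\eps)$ be a tempered family of operations in balls $\eps B$, and let $x\in\RR^n$.
\begin{enumerate}\itemsep0mm
\item Local families are stable under sums, multiplication by powers of $\eps$, and the maps $\Phi_\eps$, $\alpha_{\eps x}$ and $\int_0^1f(s)\alpha_{s\eps x}\,ds$ with $f$ bounded and continuous.
\item They are stable under the commutator with any translation generator $P$.
\item The family $Q_\xi-\Phi_\eps(Q_\xi)$ is local.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply the same map to the approximating operators. By \eqref{e:act} the error grows at most by a factor $C\eps^{-l}$. This is compensated by starting from the accuracy $\eta\eps^l/C$.

2. Let $\alpha_t=\Ad\,e^{itP}$, and let $a$ approximate $q_\eps$ within $\eta'$. For $0<t\leq\eps$ the operator $b=(\alpha_t(a)-a)/t$ lies in $\A(B((p+1)\eps))$. Taylor's formula gives
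\[
\|b-i[P,q_\eps]\|_{-p-2}\leq C\eta'/t+Ct\|q_\eps\|_{-p}.
\]
Choose first $t$ and then $\eta'$ to be small multiples of suitable powers of $\eps\eta$.

3. Let $U_t=e^{itQ_\xi}$ and $B\subset B(p)$. By \eqref{e:flow}, the contraction
\[
w_t=\Phi_\eps(U_t)U_t^*=\sum\nolimits_jv_j^*\,U_tv_jU_t^*
\]
belongs to $\A(B((p+1)\eps))$ for $|t|\leq c\eps$. For $\psi,\psi'\in\D$ we have
\[
(\psi,w_t\psi')=(V\psi,(U_t\otimes1)VU_{-t}\psi').
\]
By temperedness this function of $t$ is twice differentiable, with second derivative bounded by $C\eps^{-l}\|\psi\|\,\|\psi'\|_l$. Its first derivative at $0$ is $i(\Phi_\eps(Q_\xi)-Q_\xi)(\psi,\psi')$. Thus $(1-w_t)/it$ has norm at most $2/t$ and approximates $Q_\xi-\Phi_\eps(Q_\xi)$ within $Ct\eps^{-l}$. Take $t$ to be a small multiple of $\eta\eps^{l+1}$.
\end{proof}

The lemma applies equally to maps $\g\to\F$, with $\beta$ and $\partial_\mu$ in place of $\alpha$ and $i[P,\cdot\,]$.

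\subsection{Densities and currents}

\begin{proposition}\label{p:curr}
There are local families of linear maps $j^\mu_\eps:\g\to\F$, $\mu=0,\dots,n$, such that for every $\eps$
\begin{equation}\label{e:cons}
\partial_\mu j^\mu_\eps=0,
\end{equation}
and, for all $\xi\in\g$, $t\in\RR$ and all smooth local operators $a$,
\begin{equation}\label{e:ward}
\int_{\RR^n}\big[(\beta_{(t,\vec x)}j^0_\eps)(\xi),a\big]\,d\vec x=[Q_\xi,a].
\end{equation}
\end{proposition}

The integrand in \eqref{e:ward} has compact support by locality.

\begin{proof}
For a gate $i$ with site in $\Gamma$, let $\Phi^\Gamma_{>i}$ be the composition of the later gates with sites in $\Gamma$. Define
\[
h^\Gamma_m=\sum\nolimits_c\Phi^\Gamma_{>(c,m)}\circ(1-\Phi_{(c,m)}).
\]
The sum over all gates telescopes:
\begin{equation}\label{e:tel}
1-\Phi_\Gamma=\sum\nolimits_{m\in\Gamma}h^\Gamma_m .
\end{equation}
Suppose that $y=Q$, or that $y$ is localized in a bounded set. Then $(1-\Phi_{(c,m)})y$ is localized in a bounded set; for $Q$ this is Lemma \ref{l:loc}(3). Hence $h_m^\Gamma(y)$ does not depend on $\Gamma$ once $\Gamma$ is large. Call it $h_m(y)$. The order of the gates is translation invariant, so $h_m\beta_m=\beta_mh_0$.

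{\it The density.} Put $q_m=h_m(Q)=\beta_mq_0$. By Lemma \ref{l:loc}, $q_0$ is a local family. There is a constant $C$ such that $h_m^\Gamma(Q)$ is localized within distance $C\eps$ of $m$, and equals $q_m$ unless $m$ is within distance $C\eps$ of a site outside $\Gamma$. By \eqref{e:tel},
\[
Q-\sum_{m\in\Gamma}q_m=\Phi_\Gamma(Q)+\sum_{m\in\Gamma}\big(h^\Gamma_m(Q)-q_m\big).
\]
Together with Corollary \ref{c:scalar} this shows that, for every ball $W$,
\begin{equation}\label{e:dens}
Q-\sum\nolimits_{m\in\Gamma}q_m\quad\text{is localized outside $W$ for all large $\Gamma$.}
\end{equation}
Apply $\beta_x$, $x\in\RR^d$, and choose $W$ so large that $a\in\alpha_x\A(W)$. We find
\[
\sum\nolimits_m\big[(\beta_{x+m}q_0)(\xi),a\big]=[Q_\xi,a].
\]
Averaging over $x\in\{t\}\times[0,\eps)^n$ gives \eqref{e:ward} with $j^0_\eps=\eps^{-n}q_0$.

{\it The spatial current.} Put $y_m=\partial_0q_m=\beta_my_0$. Since $\partial_0Q=0$, \eqref{e:dens} implies that $\sum_{m\in\Gamma}y_m$ is localized outside any given ball when $\Gamma$ is large. It is then fixed by all gates at the site $0$. Therefore
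\begin{equation}\label{e:zero}
\sum\nolimits_mf_m=0,\qquad\text{where}\quad f_m=h_0(y_{-m}).
\end{equation}
Here $f_m$ vanishes unless $m/\eps$ lies in a finite set independent of $\eps$. For fixed $m/\eps$, only a fixed finite list of gates enters $f_m$, so it is a local family by Lemma \ref{l:loc}.

On the other hand, \eqref{e:tel} and Corollary \ref{c:scalar} give
\[
y_0\equiv\sum\nolimits_mh_m(y_0)=\sum\nolimits_m\beta_mf_m ,
\]
where $\equiv$ means equality up to a scalar-valued map on $\g$. Subtracting \eqref{e:zero}, we get
\[
\partial_0q_0\equiv\sum_m(\beta_m-1)f_m=\sum_{k=1}^n\partial_k\sum_mm^k\int_0^1\beta_{sm}f_m\,ds .
\]
Define
\[
j^k_\eps=-\eps^{-n}\sum_mm^k\int_0^1\beta_{sm}f_m\,ds .
\]
These are local families, and $\partial_\mu j^\mu_\eps$ is scalar-valued.

Finally, subtract from each $j^\mu_\eps(\xi)$ its vacuum expectation value. This preserves the locality of the families and \eqref{e:ward}. The divergence is now scalar-valued with zero vacuum expectation value, which proves \eqref{e:cons}.
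\end{proof}

\section{Noether currents and the stress-energy tensor}

\begin{theorem}\label{t:main}
Let $\A$ be a complete net in $d\geq3$ dimensions that satisfies the microscopic phase space condition and has the tempered relative split property for $G$. Then there are Hermitian pointlike fields $\phi^\mu(\xi)$, linear in $\xi\in\g$, such that the currents
\[
J^\mu_\xi(x)=U(x)\,\phi^\mu(\Ad(-x)\xi)\,U(x)^*
\]
have the following properties as forms on $\D$.
\begin{enumerate}\itemsep0mm
\item {\it Conservation}: $\partial_\mu J^\mu_\xi(x)=0$.
\item {\it Ward identity}: $\int_{\RR^n}[J^0_\xi(t,\vec x),a]\,d\vec x=[Q_\xi,a]$ for every $t$ and every smooth local operator $a$.
\item {\it Covariance}: $U(\Lambda)J^\mu_\xi(x)U(\Lambda)^*=(\Lambda^{-1})^\mu{}_\nu\,J^\nu_{\Ad(\Lambda)\xi}(\Lambda x)$ for every Lorentz transformation $\Lambda$ in the identity component.
\end{enumerate}
\end{theorem}

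\begin{proof}
Let $p$ be as in Definition \ref{d:loc} for all the families $j^\mu_\eps(\xi_i)$, where $(\xi_i)$ is a basis of $\g$. Taking $\eta=\eps$, we approximate each of them within $\eps$ by an operator in $\A(B(p\eps))$ of norm at most $p\eps^{-2p}$. Now apply \eqref{e:phase} with $\gamma=2p+1$. We obtain a number $k$ and elements $\phi_\eps$ of the \emph{fixed finite-dimensional} space $E={\rm Hom}(\g,\P_\gamma)^d$ such that
\begin{equation}\label{e:close}
\|j^\mu_\eps(\xi)-\phi^\mu_\eps(\xi)\|_{-k}=O(\eps),\qquad\eps\to0 .
\end{equation}

For $\phi\in E$, properties 1 and 2 form a system of linear equations $L_\sigma(\phi)=b_\sigma$. The index $\sigma$ specifies $\xi$, two vectors in $\D$ and, for property 2, the pair $(t,a)$. The maps $j_\eps$ solve these equations exactly, by Proposition \ref{p:curr}. For fixed $\sigma$, the integrands in property 2 for $j_\eps$ and $\phi_\eps$ are supported in a compact set independent of $\eps$. So \eqref{e:close} gives
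\[
L_\sigma(\phi_\eps)\to b_\sigma\quad\text{for every }\sigma .
\]
Every finite linear relation among the functionals $L_\sigma\in E^*$ is therefore satisfied by the numbers $b_\sigma$. Thus $L_\sigma\mapsto b_\sigma$ extends to a linear functional on $E^*$. Since $E$ is finite-dimensional, this functional is an element $\phi\in E$, and $\phi$ solves the system.

The adjoint of a solution is a solution. Hence the Hermitian solutions form a nonempty real affine space $E_1$. The Lorentz group acts linearly on $E$ by
\[
(\Lambda\cdot\phi)^\mu=\Lambda^\mu{}_\nu\,\beta_\Lambda\phi^\nu .
\]
We claim that it preserves $E_1$. Conservation is clearly preserved. For $\phi\in E_1$, a matrix element of $[J^\mu_\xi(x),a]$ is a smooth conserved vector field. It is supported in the union of the causal future and past of a double cone. By Gauss' theorem, its flux is the same through all spacelike hyperplanes. So the Ward identity holds on every such hyperplane, and this gives property 2 for $\Lambda\cdot\phi$.

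For $d\geq3$ the Lorentz group is semisimple, so its representation on the Hermitian part of $E$ is completely reducible. The space of directions of $E_1$ thus has an invariant complement. This complement meets $E_1$ in exactly one point, which must be a fixed point. For this point property 3 holds.
\end{proof}

\begin{corollary}\label{c:T}
Under the hypotheses of Theorem \ref{t:main}, the following Wightman fields exist and are affiliated with the net.
\begin{enumerate}\itemsep0mm
\item There is a conserved covariant tensor field whose charges generate the translations. For this it is enough to take $G=\RR^d$.
\item Every one-parameter group of internal symmetries in $G$ is generated by a conserved covariant vector field.
\item If $G$ contains the Lorentz transformations, there is a symmetric conserved tensor $T^{\mu\nu}$ such that $T^{\mu\nu}\xi_\nu$ generates the flow of each Killing field $\xi$.
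\item If $G$ also contains the dilations, there is a dilation current $T^{\mu\nu}x_\nu+V^\mu$, and $T^\mu{}_\mu=-\partial_\mu V^\mu$. If $G$ contains the conformal group, $T$ can be chosen traceless.
\end{enumerate}
\end{corollary}

\begin{proof}
In cases 1 and 2 we have $\Ad(-x)\xi=\xi$, and the claims are contained in the theorem.

For the others, identify $\xi$ with its vector field, so that $\Ad(-x)\xi=\xi(x+\cdot\,)$, and put $\sigma=\partial_\nu\xi^\nu/d$. The current has the form
\[
J^\mu_\xi=\Theta^{\mu\nu}\xi_\nu+M^{\mu\nu\lambda}\partial_\nu\xi_\lambda+V^\mu\sigma+L^{\mu\nu}\partial_\nu\sigma ,
\]
with covariant fields as coefficients and $M$ antisymmetric in $\nu,\lambda$. Following Belinfante, put $K^{\lambda\mu\nu}=M^{\mu\lambda\nu}-M^{\lambda\mu\nu}+M^{\nu\lambda\mu}$ and subtract $\partial_\lambda(K^{\lambda\mu\nu}\xi_\nu)$. As $K$ is antisymmetric in $\lambda,\mu$, this affects neither conservation nor the Ward identity. It removes $M$, redefines $V$, and replaces $\Theta$ by $T^{\mu\nu}=\Theta^{\mu\nu}-\partial_\lambda K^{\lambda\mu\nu}$.

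Conservation for translations, Lorentz transformations, dilations and special conformal transformations gives, in this order,
\[
\partial_\mu T^{\mu\nu}=0,\quad T^{\mu\nu}=T^{\nu\mu},\quad T^\mu{}_\mu=-\partial_\mu V^\mu,\quad V^\nu=-\partial_\mu L^{\mu\nu}.
\]
In the last case $T^\mu{}_\mu=\partial_\mu\partial_\nu L^{\mu\nu}$. For $d\geq3$ the standard improvement by second derivatives of $L$ then removes the trace \cite{Po}.
\end{proof}

\section{Outlook: Theories that are not complete}

Duality entered Sections 4 and 5 in two places only: through the identity $\A(\RR^n)=\B(\H)$, and through the inclusion $\A(\eps Y_c)'\subset\A(\eps S_c)$. The inclusion can be weakened. Suppose there is a tempered family of operations $\Psi_c$ in the balls $\eps(B(r')+x_c)$, with $2r<r'<4r$, that maps $\A(\eps Y_c)'$ into $\A(\eps S)$ for every open $S\supset\RR^n\setminus Y_c$. Replace the radius $3r$ in $Z_c$ by one between $r'$ and $4r$, and use $\Phi_c\circ\Psi_c$ as the gate. Lemma \ref{l:prep}, and with it Theorem \ref{t:main}, then hold with the same proofs.

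This is the situation to be expected when duality fails only by a finite group, where $\Psi_c$ would be an average over finitely many flux operators in $Y_c$. A non-compact group admits no such average, in agreement with the role of non-compact generalized symmetries in \cite{BCM}. We have not proved the finer proposal made there, which concerns a single symmetry of an incomplete theory. Nor have we treated Fermi fields or spontaneously broken symmetries.

Corollary \ref{c:T} supplies currents that other results take as given. The Weinberg-Witten theorem \cite{WW} starts from the fields in parts 1 and 2. The recent derivation of local conformal symmetry from scale symmetry in four dimensions \cite{OA} starts from a dilation current of the kind in part 4, together with further hypotheses that we do not discuss.

The main question left open concerns the operations of Theorem \ref{t:rel}. They come from intertwiners whose existence is guaranteed by normality, and the proof says nothing about their cost in energy. It would be of interest to derive Definition \ref{d:temp} from a nuclearity condition.

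\appendix
\section{Appendix: The massive free field}

\begin{proposition}
The real scalar free field of mass $m>0$ in $d\geq4$ dimensions satisfies the hypotheses of Theorem \ref{t:main} for $G=\RR^d$.
\end{proposition}

\begin{proof}
The phase space condition is verified in \cite[Appendix]{Bo}. The algebra $\A(X)$ is generated by the Weyl operators with Cauchy data in $C_c^\infty(X)$, so (A) follows from partitions of unity. Let $X\cup S=\RR^n$ with $X$ bounded. Data in $H^{1/2}\oplus H^{-1/2}$ that are symplectically orthogonal to those of $X$ vanish on $X$. By mollification and a cutoff at infinity, they are limits of data in $C_c^\infty(S)$. Duality for second quantization algebras \cite{Ar} now gives (D).

{\it The operation.} We rotate two copies of the field into each other, as in \cite{MT}, but use time ordering to keep the propagation speed finite. Let $\mathfrak h$ be the one-particle space of the two copies, $\omega=(m^2-\Delta)^{1/2}$, and $T_t=e^{it\omega}$. Let $I$ generate the rotation of the Cauchy data of one copy into those of the other.

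Given $(S,Z,B)$, choose a real $\theta\in C_c^\infty(B)$ equal to $\pi/2$ near $\ol S\cap\ol Z$, and a real $\chi\in C_c^\infty(-\tau,\tau)$ of integral one. Define a symplectic map by the time-ordered exponential
\[
s={\rm T}\exp\int\chi(t)\,T_{-t}\,\theta I\,T_t\,dt .
\]
By its Dyson series, $s$ enlarges supports by at most $4\tau$. It acts as $e^{\theta I}$ on data for which $\theta$ is constant within this distance of the support. For small $\tau$, it therefore fixes all data supported outside a compact subset of $B$.

Data of the first copy in $Z$ split into a part supported near $\ol S\cap\ol Z$ and a part at a fixed positive distance from $S$. For small $\tau$, the map $s$ moves the first part to the second copy and keeps the second part away from $S$. Both images are symplectically orthogonal to the data of the first copy in $S$.

We show below that $s$ has a unitary implementer $\hat s$ on $\H\otimes\H$. Put $V\psi=\hat s(\psi\otimes\Omega)$. The components of $V$ lie in $\A(B)$ by (D). For $a\in\A(Z)$ we have $Va=\hat s(a\otimes1)\hat s^*V$, and $\hat s(a\otimes1)\hat s^*$ commutes with $\A(S)\otimes1$. Hence $V^*(\A(S)\otimes1)V\subset\A(Z)'$.

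{\it The bounds.} At scale $\eps$ use $\theta(\vec x/\eps)$ and $\eps^{-1}\chi(t/\eps)$. By Sobolev's inequality, interpolation and duality, multiplication by $\theta(\vec x/\eps)$ is bounded on $H^{\pm1/2}(\RR^n)$ uniformly in $\eps$. So $s$ and $s^{-1}$ are uniformly bounded. The operator $s(t)=T_tsT_{-t}$ arises by translating $\chi$. It is therefore smooth in norm, with $k$-th derivative $O(\eps^{-k})$.

Let $\kappa$ be either $s-1$ or $u=s^{-1}\dot s(0)$, and let $b$ be its antilinear part. Let $p_j$ be the spectral projection of $\omega$ for $[2^jm,2^{j+1}m)$. By antilinearity, the function $t\mapsto T_tp_jbp_lT_{-t}$ contains only frequencies above $(2^j+2^l)m$. Its smoothness then gives
\[
\|p_jbp_l\|\leq C_k\,\eps^{-k-1}(2^j+2^l)^{-k}\quad\text{for all }k .
\]
Moreover $\kappa=\rho\kappa\rho$ for a fixed cutoff function $\rho\in C_c^\infty(\RR^n)$. The operators $p_j\rho$ and $\rho p_j$ have Hilbert-Schmidt norms $O(2^{Cj})$, so the trace norm of $p_jbp_l$ is at most $C\eps^{-1}2^{C(j+l)}$. Interpolating between the two estimates, we see that every $\omega^kb\,\omega^k$ is Hilbert-Schmidt, with norm bounded by a power of $1/\eps$. In particular $\hat s$ exists, by Shale's theorem \cite{Sh}.

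The group $s^{-1}T_ts$ has the generator $i\omega+u$, where $u$ is bounded with Hilbert-Schmidt antilinear part. Its implementers are therefore generated by the corresponding Wick-ordered quadratic Hamiltonian, up to a constant \cite{BD}. Writing $H$ for the Hamiltonian of the two copies, we get
\[
\hat s^*H\hat s=H+\hat u+e .
\]
Here $\hat u$ is the quadratic operator belonging to $u$. The constant $e$ is the mean energy of $\hat s(\Omega\otimes\Omega)$, which is the squared Hilbert-Schmidt norm of $\omega^{1/2}b$ for $\kappa=s-1$.

The iterated commutators of $\hat u$ with $H$ are the quadratic operators belonging to the time derivatives of $T_tuT_{-t}$. The particle number is at most $H/m$, so each of them is bounded relative to $1+H$ by a power of $1/\eps$. It follows that
\[
\|H^k\hat s\psi\|=\|(H+\hat u+e)^k\psi\|\leq C\eps^{-l}\|(1+H)^k\psi\|
\]
for some $l$ depending on $k$. The energy and momentum of the first copy are bounded by $H$. Hence the operations form a tempered family.
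\end{proof}

\end{document}
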